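\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{{\left|#1\right|}}
\newcommand{\Z}{{\mathbf{Z}}}

\title{Counting split $p$-adic polynomials without Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buhler, Goldstein, Moews and Rosenberg found a recursion for the
probability that a monic $p$-adic polynomial of degree $n$ is a product
of linear factors. We prove it by a short count over finite rings,
using neither Hensel's lemma nor a Jacobian. We then deduce the
asymptotic formula that they conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fix a complete discrete valuation ring $R$, with maximal ideal $\pi R$
and with residue field of finite order $q$. The basic example is
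$R=\Z_p$, where $\pi=q=p$. No assumption is made on the characteristic.

We regard the monic polynomial $x^n+c_1x^{n-1}+\dots+c_n$ as the point
$(c_1,\dots,c_n)$ of $R^n$, and we let $\mu_n$ be the Haar probability
measure on $R^n$. If $X$ is a subset of $R$, or of a quotient ring of
$R$, put
$$
S_n(X)=\{(x-a_1)\cdots(x-a_n) : a_1,\dots,a_n\in X\},
\qquad S_0(X)=\{1\}.
$$
The sets $S_n(R)$ and $S_n(\pi R)$ are continuous images of compact
sets, so they are closed in $R^n$. The subject of this note is
$$
r_n=\mu_n(S_n(R)),
$$
the probability that a monic polynomial of degree $n$ splits over $R$.
Clearly $r_0=r_1=1$.

Throughout, $d=(d_0,\dots,d_{q-1})$ is a $q$-tuple of nonnegative
integers, and $\abs{d}=\sum_i d_i$. Our purpose is to give a simpler
proof of the following theorem of Buhler, Goldstein, Moews and Rosenberg
\cite[Theorem~1.1]{BGMR}.

\begin{theorem}\label{thm:main}
For every $n\ge0$,
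\begin{equation}\label{maineq}
r_n=\sum_{\abs{d}=n}\ \prod_{0\le i\le q-1}q^{-\binom{d_i+1}{2}}r_{d_i}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:solve}
For $n\ge2$, the right side of \eqref{maineq} is $\lambda_nr_n$ plus a
polynomial in $r_0,\dots,r_{n-1}$, where
$\lambda_n=q^{1-\binom{n+1}{2}}<1$. The theorem therefore determines the
whole sequence. For instance, $r_2=q^{-2}r_2+\binom q2q^{-2}$ gives
$r_2=q/(2q+2)$.
\end{remark}

We know of two earlier routes to the theorem. The proof in \cite{BGMR}
conditions on the reduction of a random polynomial modulo $\pi$, lifts
the factorization of this reduction by Hensel's lemma, and shows that
the lifting preserves measure, as does the substitution $x\mapsto x-a$.
Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} extend this method to
any prescribed number of roots, using resultants as Jacobians. The
second route is due to Auel (see \cite[Section~1]{BGMR}). It applies the
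$p$-adic change of variables formula to the map from roots to
coefficients, and then evaluates the integral of
$\prod_{i<j}\abs{a_i-a_j}$. Sinclair \cite{Sinclair} proves the
corresponding recursion for the integral of any positive power of this
product.

Our proof looks only at polynomials that split. These come already
factored, so there is nothing to lift. We count them modulo $\pi^N$,
where multiplication and translation give bijections of finite sets, so
neither map has to be shown to preserve measure. The only algebra needed
is that $x-b$ divides $f(x)-f(b)$.

We keep two ideas from \cite{BGMR}: sorting the roots by residue class,
and rescaling them by $\pi$. The divisibility argument in
Lemma~\ref{lem:count} is the usual one for uniqueness of a coprime
factorization, and measuring a closed set by counting its residues is
also standard. The point of this note is that these suffice.

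The proof of Theorem~\ref{thm:main} is all of Section~\ref{proofs}, and
Section~\ref{finite} illustrates it. Section~\ref{asymp} is a
supplement, in which we derive the following from \eqref{maineq}.

\begin{theorem}\label{thm:asymp}
There is a continuous function $W$ of period~$1$, depending only on $q$,
such that for $n\ge1$,
$$
\log_q r_n=-\frac{n^2}{2(q-1)}-\frac12n\log_q n+nW(\log_q n)+O_q(1).
$$
\end{theorem}

For $q=2$ this is in \cite[Theorem~7.1]{BGMR}, as are the first two terms
for every $q$. The full statement for $q>2$ is
\cite[Conjecture~9.4]{BGMR}, of which we know no earlier proof.

\section{Proofs}\label{proofs}

The recursion is the limit of an exact identity between integers.

\begin{lemma}\label{lem:count}
Let $A=R/\pi^NR$, where $N\ge1$. Then
\begin{equation}\label{count}
\abs{S_n(A)}=\sum_{\abs{d}=n}\ \prod_{0\le i\le q-1}\abs{S_{d_i}(\pi A)}.
\end{equation}
\end{lemma}

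\begin{proof}
Let $C_0,\dots,C_{q-1}$ be the cosets of $\pi A$ in $A$. Elements of
different cosets differ by a unit. Sorting linear factors by coset, we
see that $S_n(A)$ consists exactly of the products
$$
f_0f_1\cdots f_{q-1},\qquad f_i\in S_{d_i}(C_i),\quad \abs{d}=n.
$$

We claim that these products are distinct. Suppose that
$\prod_j f_j=\prod_j g_j$, with $g_j\in S_{e_j}(C_j)$, and fix $i$. If
$b\in A\setminus C_i$, then $f_i(b)$ is a product of units. Since $x-b$
divides $f_i(x)-f_i(b)$, it follows that $x-b$ is invertible modulo
$f_i$. Hence every $g_j$ with $j\ne i$ is invertible modulo $f_i$. But
$\prod_j g_j$ is zero modulo $f_i$, so $f_i$ divides $g_i$. By symmetry
$g_i$ divides $f_i$. Both are monic, so $f_i=g_i$, as claimed.

Thus $\abs{S_n(A)}=\sum_{\abs{d}=n}\prod_i\abs{S_{d_i}(C_i)}$. Finally,
for $c\in C_i$, the substitution $x\mapsto x+c$ is a bijection from
$S_{d_i}(C_i)$ to $S_{d_i}(\pi A)$.
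\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y\subseteq R^m$ be closed, and let $Y_N$ be its image modulo
$\pi^N$. The set $Y+\pi^NR^m$ consists of $\abs{Y_N}$ cosets, each of
measure $q^{-mN}$, and it decreases to $Y$ as $N\to\infty$. Therefore
$$
\mu_m(Y)=\lim_{N\to\infty}q^{-mN}\abs{Y_N}.
$$
The closed sets $S_m(R)$ and $S_m(\pi R)$ have images $S_m(A)$ and
$S_m(\pi A)$. So dividing \eqref{count} by $q^{nN}=\prod_iq^{d_iN}$ and
letting $N\to\infty$ gives
$$
r_n=\sum_{\abs{d}=n}\ \prod_{0\le i\le q-1}\mu_{d_i}(S_{d_i}(\pi R)).
$$
Multiplying every root by $\pi$ multiplies the coefficient $c_j$ by
$\pi^j$. Thus $S_m(\pi R)$ is the image of $S_m(R)$ under
$(c_1,\dots,c_m)\mapsto(\pi c_1,\dots,\pi^mc_m)$. Multiplication by
$\pi^j$ scales the measure on $R$ by $q^{-j}$, whence
$$
\mu_m(S_m(\pi R))=q^{-(1+2+\dots+m)}r_m=q^{-\binom{m+1}{2}}r_m.
$$
Substituting this into the previous display gives \eqref{maineq}.
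\end{proof}

\section{Finite rings}\label{finite}

We make three comments on Lemma~\ref{lem:count}.

1. When $N=1$ we have $\pi A=0$, and every factor on the right of
\eqref{count} is~$1$. We recover the number $\binom{n+q-1}{q-1}$ of split
monic polynomials of degree $n$ over the residue field. This count and
Theorem~\ref{thm:main} are thus the cases $N=1$ and $N\to\infty$ of one
identity.

2. When $N>1$ the individual linear factors need not be unique, although
the blocks $f_i$ are. Over $A=\Z/4\Z$ we have $(x-2)^2=x^2$, so that
$S_1(2A)=\{x,\,x-2\}$ and $S_2(2A)=\{x^2,\,x^2-2x\}$. By the lemma, the
ten unordered pairs of roots give only $2+2\cdot2+2=8$ polynomials.

3. The lemma and its proof hold for every finite commutative local ring
$A$ with residue field of order $q$, if $\pi A$ is replaced by the
maximal ideal.

\section{Asymptotics}\label{asymp}

We follow the plan used for $q=2$ in \cite[Sections~8 and~9]{BGMR}: show
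that a term of \eqref{maineq} with nearly equal $d_i$ gives the whole sum
up to a bounded factor, and solve the resulting approximate recursion.
The first step rests on the lemma below. For $q=2$ it amounts to
\cite[Lemma~9.1]{BGMR}, which is proved there by numerical estimates.

A sequence $(u_n)$ of positive numbers is \emph{log-concave} if
$u_n^2\ge u_{n-1}u_{n+1}$ whenever these terms are defined. We use the
classical fact that the convolution of two such sequences is again
log-concave \cite{Hoggar,Menon}. (The case of sequences indexed by all
$n\ge0$ follows from the finite case by truncation.)

\begin{lemma}\label{lem:concave}
The sequence $(r_n)$ is positive and log-concave.
\end{lemma}

\begin{proof}
Positivity follows by induction from the term $d=(n-1,1,0,\dots,0)$ of
\eqref{maineq}.

For a sequence $u=(u_n)_{n\ge0}$, let $Tu$ be the $q$-fold convolution
power of $(q^{-\binom{n+1}{2}}u_n)_{n\ge0}$. Then \eqref{maineq} says
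that $Tr=r$. The weights $q^{-\binom{n+1}{2}}$ are log-concave, so $T$
preserves log-concavity. Hence each sequence $u^{(m)}=T^m(1,1,1,\dots)$
is log-concave, and it suffices to show that $u^{(m)}_n\to r_n$ as
$m\to\infty$.

We use induction on $n$. For all $m$ we have $u^{(m)}_0=u^{(m)}_1=1$.
For $n\ge2$, the decomposition in Remark~\ref{rem:solve} and the
induction hypothesis give
$$
u^{(m+1)}_n-r_n=\lambda_n(u^{(m)}_n-r_n)+o(1)\qquad(m\to\infty).
$$
Since $0<\lambda_n<1$, this forces $u^{(m)}_n\to r_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Define $L$ on $[0,\infty)$ by $L(n)=\log_qr_n$ and linear interpolation
between consecutive integers. By Lemma~\ref{lem:concave}, $L$ is concave.
We first show that the continuous function
$$
D(t)=L(t)-qL(t/q)+\frac{t^2}{2q}+\frac t2
$$
is bounded. If $\abs{d}=n$, then
$$
\sum_i\binom{d_i+1}{2}=\frac{n^2}{2q}+\frac n2+\frac12\sum_i(d_i-n/q)^2,
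$$
so \eqref{maineq} can be written
$$
q^{D(n)}=\sum_{\abs{d}=n}q^{\sum_iL(d_i)-qL(n/q)}
\prod_{0\le i\le q-1}q^{-(d_i-n/q)^2/2}.
$$
By concavity, $\sum_iL(d_i)\le qL(n/q)$. Equality holds for a tuple whose
entries all equal $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$, because $L$
is linear between these points. Keeping one such term for a lower bound,
and extending the sum to $d\in\Z^q$ for an upper bound, we get
$$
q^{-q/2}\le q^{D(n)}
\le\Bigl(\sum_{j\in\Z}q^{-(j-n/q)^2/2}\Bigr)^q
\le\Bigl(2\sum_{j\ge0}q^{-j^2/2}\Bigr)^q.
$$
So $D$ is bounded on the integers. On $[n,n+1]$ the function
$D(t)-t^2/(2q)$ is linear, so $D$ differs from its chord by at most
$1/(8q)$. Hence $\abs{D(t)}\le K$ for all $t\ge0$, where $K$ depends only
on $q$.

Now for $t>0$ put
$$
E(t)=\frac{L(t)}{t}+\frac{t}{2(q-1)}+\frac12\log_qt.
$$
Then $E(t)-E(t/q)=D(t)/t$, and telescoping gives
$$
V(t):=\lim_{m\to\infty}E(q^mt)=E(t)+\sum_{m\ge1}\frac{D(q^mt)}{q^mt}.
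$$
The series converges uniformly on compact subsets of $(0,\infty)$, so $V$
is continuous. The limit shows that $V(qt)=V(t)$, and the series shows
that $\abs{tE(t)-tV(t)}\le K/(q-1)$. Taking $t=n$ proves the theorem,
with $W(y)=V(q^y)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCFG}
M.~Bhargava, J.~Cremona, T.~Fisher and S.~Gajovi\'c,
\emph{The density of polynomials of degree $n$ over $\Z_p$ having exactly
$r$ roots in $\mathbf{Q}_p$},
Proc. London Math. Soc. \textbf{124} (2022), 713--736; arXiv:2101.09590.

\bibitem{BGMR}
J.~Buhler, D.~Goldstein, D.~Moews and J.~Rosenberg,
\emph{The probability that a random monic $p$-adic polynomial splits into
linear factors}, arXiv:math/0404057 (2004). Revised version in
Experiment. Math. \textbf{15} (2006), 21--32. We cite the numbering of
the 2004 preprint.

\bibitem{Hoggar}
S.~G. Hoggar,
\emph{Chromatic polynomials and logarithmic concavity},
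J. Combin. Theory Ser.~B \textbf{16} (1974), 248--254.

\bibitem{Menon}
K.~V. Menon,
\emph{On the convolution of logarithmically concave sequences},
Proc. Amer. Math. Soc. \textbf{23} (1969), 439--441.

\bibitem{Sinclair}
C.~D. Sinclair,
\emph{Non-Archimedean electrostatics}, arXiv:2002.07121 (2020).

\end{thebibliography}

\end{document}
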